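\documentclass{amsart}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The $p$-harmonic decomposition]
{An elementary proof of the $p$-harmonic decomposition for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p>1$, a function of finite $p$-energy on a finitely generated group is the sum of a $p$-harmonic function and a limit of finitely supported functions. We prove this theorem of Yamasaki and Puls without reflexivity, weak compactness or uniform convexity, by reducing existence to the inequality $2^p>2$. The same method recovers the vanishing of the first reduced $L^p$-cohomology of groups with polynomial growth.
\end{abstract}

\maketitle

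\section{Introduction}
Throughout, $G$ is an infinite group with identity $e$, generated by a finite set $S=S^{-1}$, and $p>1$ is a real number. All functions are real-valued. The group acts on the space $L^p(G)$ of $p$-summable functions by $(x\cdot v)(g)=v(gx)$. A cocycle is a map $b\colon G\to L^p(G)$ satisfying $b(xy)=b(x)+x\cdot b(y)$, and a coboundary is a cocycle of the form $b(x)=x\cdot v-v$ with $v\in L^p(G)$. Cocycles modulo coboundaries form the space $H^1(G,L^p(G))$. Dividing instead by the closure of the coboundaries, for norm convergence at each $x\in G$, gives the reduced space $\overline{H}^1_{(p)}(G)$.

The main theorem of Puls \cite[Theorem 3.5]{Puls} is a decomposition of the functions of finite $p$-energy. It shows that each class in $\overline{H}^1_{(p)}(G)$ is represented by a $p$-harmonic function, unique up to a constant. For infinite networks such a decomposition goes back to Yamasaki \cite[Section 2]{Yamasaki}; see also \cite[Section 3]{MV} for groups. The shortest proof we know is that of Tessera \cite[Section 4.1]{Tessera}, who quotes the nearest point theorem for reflexive, strictly convex Banach spaces. That theorem carries the whole existence problem, and it rests on the weak compactness of balls and the weak closedness of closed subspaces. The other known route is through uniform convexity, as in \cite[Theorem 4.6]{PulsGraphs}, where Clarkson's inequalities are applied separately for $p\le 2$ and $p\geq 2$.

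In this paper we prove the decomposition with none of these tools. We take a pointwise limit of a minimizing sequence and consider the energy $\lambda$ that is lost in the limit. The midpoint of two far apart terms loses only $2\cdot 2^{-p}\lambda$, so minimality forces $\lambda=0$. The proof needs the triangle inequality for $p$-norms, a diagonal subsequence and calculus in one variable. It does not use duality, the Hahn--Banach theorem or even the completeness of the space. Quoting the nearest point theorem of course takes fewer lines; the simplification is that this theorem, and the theory behind it, is replaced by one short lemma and one computation.

\section{Preliminaries}\label{Preliminaries}
For a function $f$ on $G$, define its gradient on $G\times S$ and its {\em energy} by
$$\nabla f(g,s)=f(gs^{-1})-f(g),\qquad E(f)=\|\nabla f\|_p^p=\sum_{g\in G}\sum_{s\in S}|\nabla f(g,s)|^p .$$
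Let $D^p(G)$ be the space of functions of finite energy, with the norm $(E(f)+|f(e)|^p)^{1/p}$. The energy is convex and continuous on $D^p(G)$, and adding a constant does not change it. If $\ell(x)$ is the word length of $x$, then summing along a path from $e$ to $x$ gives
\begin{equation}\label{path}
|f(x)-f(e)|\le \ell(x)\sup|\nabla f|\le \ell(x)\,E(f)^{1/p}.
\end{equation}

We write $\mathbb{R}$ for the constant functions, $\mathbb{R}G$ for the finitely supported functions, and $D_0^p(G)$ for the closure of $\mathbb{R}G$ in $D^p(G)$. This is also the closure of $L^p(G)$, because $\mathbb{R}G$ is dense in $L^p(G)$ and the inclusion $L^p(G)\subseteq D^p(G)$ is bounded. The sum $D^p_0(G)+\mathbb{R}$ is closed, being the preimage of a subspace of dimension at most one in the normed space $D^p(G)/D_0^p(G)$.

A function $f\in D^p(G)$ gives the cocycle $b(x)=x\cdot f-f$, and every cocycle $b$ arises in this way from $f(x)=b(x)(e)$. This yields the usual identifications (compare \cite[Section 2]{Puls}):
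\begin{enumerate}
\item[(a)] $H^1(G,L^p(G))=D^p(G)/(L^p(G)\oplus\mathbb{R})$;
\item[(b)] $\overline{H}^1_{(p)}(G)=D^p(G)/(D^p_0(G)+\mathbb{R})$.
\end{enumerate}
They are needed only to translate our results into cohomology.

\section{$p$-harmonic functions and the decomposition}\label{main}
Put $J(t)=|t|^{p-2}t$, with $J(0)=0$, and define
$$\Delta_p h(g)=\sum_{s\in S}J(\nabla h(g,s)).$$
We call $h\in D^p(G)$ {\em $p$-harmonic} if $\Delta_ph=0$ on $G$, and we denote the set of these functions by $HD^p(G)$. In this section we prove two lemmas and then the decomposition. The first lemma is the classical Dirichlet principle.

\begin{Lem}\label{dirichlet}
A function $h\in D^p(G)$ is $p$-harmonic if and only if $E(h)\le E(h+w)$ for all $w\in\mathbb{R}G$. In that case the inequality holds for all $w\in D_0^p(G)$.
\end{Lem}
\begin{proof}
Let $w\in\mathbb{R}G$. The function $\varphi(t)=E(h+tw)$ is convex, and it is differentiable because only finitely many terms depend on $t$. The substitution $(g,s)\mapsto(gs^{-1},s^{-1})$ changes the sign of $\nabla h$, so
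$$\varphi'(0)=p\sum_{g,s}J(\nabla h(g,s))\bigl(w(gs^{-1})-w(g)\bigr)=-2p\sum_{g}w(g)\Delta_ph(g).$$
Since $\varphi$ has a minimum at $0$ exactly when $\varphi'(0)=0$, the equivalence follows. The last assertion holds by continuity of $E$.
\end{proof}

The second lemma says that energy which escapes to infinity does not interact with a fixed function. It is a discrete case of the lemma of Brezis and Lieb \cite{BL}, from whom we also take the idea of applying it to a minimizing sequence. Tessera \cite{Tessera} uses a similar additivity for another purpose, to bound the growth of cocycles.

\begin{Lem}\label{split}
Suppose that $z_n\in D^p(G)$, that $z_n\to0$ pointwise and that $E(z_n)\to\lambda<\infty$. Then $E(v+z_n)\to E(v)+\lambda$ for every $v\in D^p(G)$.
\end{Lem}
\begin{proof}
Put $a_n=\nabla z_n$. We show that
$$\|b+a_n\|_p\longrightarrow(\|b\|_p^p+\lambda)^{1/p}$$
for every $p$-summable $b$ on $G\times S$; the lemma is the case $b=\nabla v$. If $b$ has finite support, then $\|b+a_n\|_p^p-\|a_n\|_p^p$ is a sum over that support, and it tends to $\|b\|_p^p$ because $a_n\to0$ pointwise. The general case follows by density, since the left side is $1$-Lipschitz in $b$ for every $n$ and the right side is continuous in $b$.
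\end{proof}

We can now prove \cite[Theorem 3.5]{Puls}. The hypothesis $D_0^p(G)\neq D^p(G)$ made there is not needed.

\begin{Thm}\label{decompose}
Every $f\in D^p(G)$ has a decomposition $f=u+h$ with $u\in D_0^p(G)$ and $h\in HD^p(G)$. Both $u$ and $h$ are determined by $f$ up to an additive constant.
\end{Thm}
\begin{proof}
Let $m$ be the infimum of $E$ on the affine space $A=f+\mathbb{R}G+\mathbb{R}$. Choose $f_n\in A$ with $E(f_n)\to m$ and $f_n(e)=0$. By (\ref{path}) and a diagonal argument, we may assume that $f_n$ converges pointwise to a function $h$. Every finite partial sum of $E(h)$ is at most $m$, so $h\in D^p(G)$. The functions $z_n=f_n-h$ therefore have bounded energy, and after passing to a subsequence $E(z_n)\to\lambda$ for some $\lambda\geq 0$. Lemma \ref{split} gives
$$m=E(h)+\lambda .$$
Since $(f_n+f_k)/2\in A$, we have $2^pm\le E(2h+z_n+z_k)$. Let $k\to\infty$ and then $n\to\infty$, using Lemma \ref{split} each time. We obtain
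$$2^p\bigl(E(h)+\lambda\bigr)\le 2^pE(h)+2\lambda .$$
As $2^p>2$, it follows that $\lambda=0$. Thus $E(h)=m$, and $f_n\to h$ in $D^p(G)$ because $z_n(e)=0$.

For $w\in\mathbb{R}G$ we now have $E(h+w)=\lim E(f_n+w)\geq m=E(h)$, so $h$ is $p$-harmonic by Lemma \ref{dirichlet}. Moreover $f-h=\lim(f-f_n)$ lies in the closed subspace $D^p_0(G)+\mathbb{R}$. Adding a constant to $h$, we get $f-h\in D_0^p(G)$. This proves existence.

Suppose next that $f=u_1+h_1=u_2+h_2$ are two decompositions. The midpoint of $h_1$ and $h_2$ differs from each of them by an element of $D_0^p(G)$. By Lemma \ref{dirichlet},
$$\frac{E(h_1)+E(h_2)}{2}\le E\Bigl(\frac{h_1+h_2}{2}\Bigr).$$
Since $|t|^p$ is strictly convex, the opposite inequality holds term by term, and it is strict wherever $\nabla h_1\neq\nabla h_2$. Hence $\nabla h_1=\nabla h_2$, and $h_1-h_2=u_2-u_1$ is constant by (\ref{path}).
\end{proof}

Together with (b), the theorem gives the following.

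\begin{Cor}\label{classes}
Sending a $p$-harmonic function to its class defines a bijection from $HD^p(G)$ modulo constants onto $\overline{H}^1_{(p)}(G)$.
\end{Cor}

\begin{Rem}
Comparing a minimizing sequence with its midpoints is familiar from the projection theorem in Hilbert space, and averaging far apart terms is the idea behind the Banach--Saks theorem. We have not seen the argument above used for this decomposition. As in \cite{Tessera}, we minimize the energy rather than the norm used in \cite{Puls}, whose term $|h(e)|^p$ would contribute to the first variation at $e$. The group law plays no role: the proof of the theorem works on every connected, locally finite graph.
\end{Rem}

\section{Groups with polynomial growth}
This section is an application and is not needed for Theorem \ref{decompose}. Let $B_r=\{x\in G\mid \ell(x)\le r\}$. In \cite[Corollary 3.6]{Puls} the vanishing of $\overline{H}^1_{(p)}(G)$ for groups with polynomial growth is deduced from a Liouville theorem of Holopainen and Soardi \cite[Corollary 1.10]{HS}. We show that it also follows from our two lemmas. The averaging below is that of Tessera \cite{Tessera} and Gournay \cite{Gournay}; Lemma \ref{split} takes the place of the weak convergence argument in \cite{Gournay}.

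\begin{prop}\label{poly}
Suppose that $|B_r|\le Cr^d$ for all $r\geq1$. Then $HD^p(G)=\mathbb{R}$. Consequently $D^p(G)=D_0^p(G)+\mathbb{R}$ and $\overline{H}^1_{(p)}(G)=0$.
\end{prop}
\begin{proof}
Fix $K>d$. Infinitely many integers $r$ satisfy $|B_{r+1}|\le(1+K/r)|B_r|$, since otherwise $|B_r|$ would grow at least like $r^K$. We consider only these $r$.

Let $h\in HD^p(G)$, and put $M=E(h)^{1/p}$ and $b_x(g)=h(gx)-h(g)$. Following a geodesic from $g$ to $gx$ expresses $b_x(g)$ as a sum of values of $\nabla h$ at $\ell(x)$ distinct points. The triangle inequality and H\"older's inequality give
$$\|b_x\|_p\le \ell(x)M,\qquad |b_x(g)|\le \ell(x)^{1-1/p}M.$$
Define $h_r(g)=|B_r|^{-1}\sum_{x\in B_r}h(gx)$. Then $h_r-h\in L^p(G)$, and
$$\nabla h_r(g,s)=\frac{1}{|B_r|}\Bigl(\sum_{x\in s^{-1}B_r\setminus B_r}b_x(g)-\sum_{x\in B_r\setminus s^{-1}B_r}b_x(g)\Bigr).$$
The two sums have the same number of terms, at most $K|B_r|/r$, and $\ell(x)\le 2r$ in both. Therefore
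$$\|\nabla h_r(\cdot,s)\|_p\le 4KM,\qquad |\nabla h_r(g,s)|\le 4KMr^{-1/p}.$$
So $z_r=h_r-h_r(e)$ has bounded energy, and it tends to $0$ pointwise by (\ref{path}). Pass to a subsequence with $E(z_r)\to\lambda$. For $0<t<1$ the function $(1-t)h+tz_r$ lies in $h+D_0^p(G)+\mathbb{R}$, so Lemmas \ref{dirichlet} and \ref{split} give
$$E(h)\le(1-t)^pE(h)+t^p\lambda\le(1-t)E(h)+t^p\lambda.$$
Thus $E(h)\le t^{p-1}\lambda$. Letting $t\to0$ shows that $h$ is constant. The remaining assertions follow from Theorem \ref{decompose}.
\end{proof}

\begin{Rem}
Assume in addition that $|B_r|\geq cr^d$ for some $c>0$ and that $p<d$. Varopoulos' Sobolev inequality (see \cite{VSC}) then provides $C'$ with $\|w\|_{pd/(d-p)}\le C'E(w)^{1/p}$ for all $w\in\mathbb{R}G$. By Fatou's lemma $D_0^p(G)\subseteq L^{pd/(d-p)}(G)$, so by Proposition \ref{poly} every class in $H^1(G,L^p(G))$ has a representative in $L^{pd/(d-p)}(G)$. This recovers \cite[Theorem 5.4]{Puls}. The deduction is essentially the one made there, and we claim no simplification of the Sobolev inequality.
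\end{Rem}

\end{document}
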